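\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Nm}{\mathbf N}
\newcommand{\ee}{\mathbf e}
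\newcommand{\tf}{\breve f}
\newcommand{\tg}{\breve g}
\newcommand{\tgam}{\breve\gamma}
\newcommand{\eord}{e_{\mathrm{ord}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Stark points without $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casazza and Rotger determined the algebraic constant in the elliptic Stark conjecture for a theta series and the Eisenstein series of the same imaginary quadratic field. We give a direct proof of their theorem. Poisson summation and a count of ideals yield an identity between Petersson products and CM values of classical forms of level prime to $p$, and the theorem is the $p$-adic limit of this identity as the weight tends to infinity. No $p$-adic $L$-function is used and Waldspurger's formula is not quoted. The argument gives the constant in closed form for all discriminants and conductors. We also make explicit a local sign condition, and correct an exponent, in the original statement.
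\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, with conductor $M$ and newform $f\in S_2(M)$. The elliptic Stark conjecture of Darmon, Lauder and Rotger \cite{DLR} concerns a $p$-adic iterated integral built from $f$ and two eigenforms of weight one. It predicts that this integral is a regulator of global points on $E$ divided by the logarithm of a Stark unit. For two theta series of one imaginary quadratic field in which $p$ splits, this is proved in \cite{DLR} up to an unspecified algebraic factor. Casazza and Rotger \cite{CR} pinned the factor down when the second form is the Eisenstein series of the field. Our purpose is to prove their result by classical means.

Let $K\subset\C$ be an imaginary quadratic field of discriminant $-D\le-7$, with quadratic character $\chi$, class number $h_K$ and $g_K$ genera. Let $\psi$ be a ring class character of $K$ whose conductor $c$ is prime to $M$. Write $\cO=\cO_c$ for the order of conductor $c$ and $H$ for its ring class field, and identify $\Pic(\cO)$ with $\Gal(H/K)$ by the Artin map. Put
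\[
C=Dc^2,\qquad N=\mathrm{lcm}(C,M),
\]
and let $g\in M_1(C,\chi)$ be the theta series of $\psi$. Fix an odd prime $p=\wp\bar\wp\nmid N$ that splits in $K$, and an isomorphism $\C\simeq\C_p$ inducing $\wp$. Set
\[
\alpha=\psi(\wp),\qquad\beta=\psi(\bar\wp),\qquad g_\alpha(\tau)=g(\tau)-\beta g(p\tau).
\]
We work under the Heegner hypothesis and the classicality hypothesis of \cite{DLR}.

\begin{ass}\label{heegner}
Some ideal $\fN$ satisfies $\cO_K/\fN\simeq\Z/M\Z$, and $a_\ell(f)=-\psi(\fl)$ for each prime $\ell=\fl^2$ dividing $(M,D)$.
\end{ass}

\begin{ass}\label{classical}
The generalised eigenspace of $g_\alpha$ in the ordinary $p$-adic cusp forms of weight one, tame level $N$ and character $\chi$ is classical, that is, spanned by the $g_\alpha(n\tau)$ with $n\mid N/C$. If $\psi^2\ne1$, then $\alpha\ne\beta$.
\end{ass}

Since the constant depends on normalisations, we spell them out. Let $\pi_E:X_0(M)\to E$ be a parametrisation with $\pi_E(\infty)=0$, and let $\log_{E,p}$ be the logarithm attached to the differential that pulls back to $f\,dq/q$. For an invertible $\cO$-ideal $\fa$, let $x_\fa\in E(H)$ be the image of the point given by the lattices $\fa\supset\fN\fa$. The Heegner point is
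\[
P_\psi=\sum_{\sigma\in\Gal(H/K)}\psi(\sigma)\,x_\cO^\sigma=\sum_{\fa\in\Pic(\cO)}\psi^{-1}(\fa)\,x_\fa .
\]
Let $c'$ be the conductor of $\psi^2$ and put $\cO'=\cO_{c'}$. If $\fa$ is an invertible $\cO'$-ideal and $(\fa\cO_K)^{h_K}=(a)$, the elliptic unit $u(\fa)=a^{-12/h_K}\Delta(\cO')/\Delta(\fa)\in\cO_H^\times\otimes\Q$ depends only on the class of $\fa$. Put
\[
u_{\psi^2}=\begin{cases}\text{a generator $u_\wp$ of }\wp^{h_K}&\text{if }\psi^2=1,\\
\sum_{\fa\in\Pic(\cO')}u(\fa)\otimes\psi^{-2}(\fa)&\text{if }\psi^2\ne1.\end{cases}
\]
We take $\log_p(p)=0$. Then $\log_p(u_{\psi^2})\ne0$; when $\psi^2\neq1$ this follows from Kronecker's limit formula and the Baker--Brumer theorem.

Let $\tf\in S_2(N)$ and $\tg\in M_1(N,\chi)$ have the same eigenvalues as $f$ and $g$ away from $N$, and let $E_{1,N}\in M_1(N,\chi)$ be the Eisenstein series \eqref{eis}. The iterated integral is
\[
\int_{\tgam}\tf\cdot E_{1,N}=\tgam\Bigl(e_{g_\alpha}\eord\bigl(d^{-1}\tf^{[p]}\cdot E_{1,N}\bigr)\Bigr).
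\]
Here $d=q\,d/dq$, the superscript $[p]$ deletes the coefficients of index divisible by $p$, $\eord$ is the ordinary projector, and $e_{g_\alpha}$ projects onto the space in Assumption \ref{classical}. The linear form $\tgam$ is the one attached to $\tg$ in \cite{DLR,CR}; we recall it in \eqref{gamma}. Finally, let $\Q_\psi(f_N)$ be generated by the values of $\psi$ and the roots of $T^2-a_\ell(f)T+\ell$ for $\ell\mid N$, $\ell\nmid M$. The main theorem of \cite{CR} is the following.

\begin{theorem}\label{main}
Suppose that $\tf$ and $\tg$ are normalised eigenvectors for all Hecke operators, including those at primes dividing $N$.
\begin{enumerate}
\item[(i)] There is a non-zero $\lambda(\tf,\tg)\in\Q_\psi(f_N)$ such that
\[
\int_{\tgam}\tf\cdot E_{1,N}=\lambda(\tf,\tg)\cdot\frac{\log^2_{E,p}(P_\psi)}{\log_p(u_{\psi^2})}.
\]
\item[(ii)] If $D=M$ and $c=1$, then
\[
\lambda(f,g)=\frac{(p-a_p(f)\beta+\beta^2)^2}{p}\cdot\frac{\lambda_0}{h_Kg_K},\qquad
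\lambda_0=\begin{cases}\dfrac1{p-1}&\text{if }\psi^2=1,\\[2ex]
\dfrac{12}{p-(p+1)\beta^2+\beta^4}&\text{if }\psi^2\ne1.\end{cases}
\]
\end{enumerate}
\end{theorem}

For $M=D$ prime and $\psi=1$ the constant is $|E(\mathbb F_p)|^2/(p(p-1)h_K)$, the value found experimentally in \cite{DLR}. Formula \eqref{closed} below gives $\lambda(\tf,\tg)$ in all cases. We do not need the hypothesis of \cite{CR} that $L(E/K,\psi,s)$ has a simple zero at $s=1$.

\begin{remark}
The statement departs from the printed text of \cite{CR} in two further respects.

(a) The second half of Assumption \ref{heegner} says that the finite local signs are $+1$; compare \cite[\S1.1]{CST}. It is not written in \cite{CR}, but it is assumed in \cite{DLR} and in the interpolation formula of \cite{BDP}, on which \cite{CR} relies. It is empty when $(M,D)=1$, and it follows from the simple zero hypothesis when $(M,D)$ is prime. If it fails at $\ell$, then $P_\psi=0$ for a trivial reason: the Atkin--Lehner involution at $\ell$ multiplies $P_\psi$ both by $\psi(\fl)$ and by $-a_\ell(f)$. We assert nothing about the integral in that case.

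(b) In \cite{CR} the second value of $\lambda_0$ is printed with $\beta^{-1}$ in place of $\beta$, which amounts to rescaling $u_{\psi^2}$ by an element of $\Q_\psi^\times$. This appears to be a slip in the limit formula recalled in \cite[\S2.1]{CR}. Our denominator agrees with the Euler factor $\mathfrak e_K(\Phi_{-1})$ of \cite[\S4]{CR}.
\end{remark}

The proofs in \cite{DLR} and \cite{CR} factor one $p$-adic $L$-function in terms of two others, those of Katz and of Bertolini--Darmon--Prasanna. They compare three interpolation formulae, one of which rests on an explicit form of Waldspurger's theorem, and then apply two special value formulae. Gatti and Guitart \cite{GG} simplified the factorisation by starting from Hsieh's triple product $p$-adic $L$-function. From these works we keep only the idea of deforming $g$ through theta series $g_k$ of weight $2k+1$. Our proof has two steps.

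The first is an identity of complex numbers,
\[
\frac{\langle\tg_k^*,\,\delta^{k-1}\tf\cdot E_{1,N}\rangle}{\langle\tg_k,\tg_k\rangle}
=(\text{elementary factor})\cdot\frac{(\text{sum of CM values of }\delta^{k-1}f)^2}{\text{sum of CM values of }\delta^{2k-1}E_2}.
\]
It comes from a theta kernel supported on matrices whose lower left entry is prime to $C$. This choice makes genus theory, the Siegel--Weil formula and a separate treatment of the prime $2$ unnecessary. In the second step $k$ tends to $0$ in weight space and to infinity in $\mathbb R$. Stabilisation and depletion at $p$ then happen by themselves, so there are no Euler factors at $p$ to match.

The ingredients have the following origins. Restricting a theta kernel to CM points is Waldspurger's strategy \cite{Wa}, and Hida \cite{Hi2} computed such lifts by a partial Fourier transform. Describing matrices by pairs of ideals goes back to Gross and Zagier \cite[II.3]{GZ}. The link between Petersson norms and CM values of derivatives of $E_2$ is in Simard's thesis \cite{Si}. The way of taking limits is Serre's \cite{Se}. The two evaluations in Lemma \ref{logs} are known from \cite{BDP} and \cite{Ka1}; we include their short proofs, the first by a formal group argument used by Buium and Poonen \cite{BP}. Apart from classical facts on newforms, complex multiplication and Rankin's method, we quote only the three general results listed in \S\ref{tools}.

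\section{Hecke characters, theta series and Rankin's method}

The letter $\ell$ denotes a prime, $\mu$ is the M\"obius function, $\ee(x)=e^{2\pi ix}$ and $v=\im\tau$. Put $M_0=(M,D)$ and $M_1=M/M_0$, and factor $\fN=\fN_0\fN_1$ accordingly. Then $M_0$ is squarefree, the primes dividing $M_1$ split in $K$, and $N=CM_1$. Define $\varepsilon_f=\pm1$ by $f(-1/M\tau)=\varepsilon_fM\tau^2f(\tau)$. Except in \S\ref{kernel}, the integer $k$ runs through the sequence
\[
k=2h_K(p-1)p^r,\qquad r=0,1,2,\dots,
\]
and $\lim$ means the $p$-adic limit along it. Thus $\lim n^k=1$ if $p\nmid n$, and $\lim n^k=0$ if $p\mid n$.

\subsection{Theta series}
We identify ideals prime to $c$ in $\cO$, $\cO'$ and $\cO_K$, and represent ideal classes by ideals prime to $Np$. If $(\fa\cO_K)^{h_K}=(a)$, put
\[
\xi(\fa)=\psi^{-1}(\fa)\,a^{2k/h_K}.
\]
Then $\xi(\nu\cO)=\nu^{2k}$ and $\xi(\bar\fa)=\overline{\xi(\fa)}$, and $\xi(\fl)=\psi(\fl)\ell^k=\pm\ell^k$ if $\ell=\fl^2\nmid c$. Hecke's theta series
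\begin{equation}\label{theta}
g_k=\sum_{(\fc,c)=1}\xi(\fc)q^{\Nm\fc}=\frac12\sum_{\fa\in\Pic(\cO)}\xi(\fa)\sum_{\nu\in\fa}\Bigl(\frac{\bar\nu}{\Nm\fa}\Bigr)^{2k}q^{\Nm\nu/\Nm\fa}
\end{equation}
is a newform in $S_{2k+1}(C,\chi)$ with real coefficients. (On the right, the terms not prime to $c$ cancel because $\psi$ is primitive.) This form and $E_1=h_K/2+\sum_{\fc\subset\cO_K}q^{\Nm\fc}$ satisfy the theta inversion formulae
\begin{equation}\label{fricke}
g_k(-1/C\tau)=(\sqrt C\,\tau/i)^{2k+1}g_k(\tau),\qquad E_1(-1/D\tau)=(\sqrt D\,\tau/i)\,E_1(\tau).
\end{equation}
For integral $\fc$, $\lim\xi(\fc)$ is $\psi^{-1}(\fc)$ if $\wp\nmid\fc$ and is $0$ otherwise. Hence $\lim g_k=g_\alpha$, uniformly in the coefficients.

The eigenform $\tg$ arises from $g=\sum\psi^{-1}(\fc)q^{\Nm\fc}$ by omitting, for each $\ell\mid M_1$, the ideals divisible by one, or by either, of the primes above $\ell$. The same omission in $g_k$ defines an eigenform $\tg_k\in S_{2k+1}(N,\chi)$.

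\subsection{Rankin's method}
For a function $\Phi$ invariant under $\Gamma_0(N)$, we write $\int\Phi$ for its integral over $\Gamma_0(N)\backslash\mathcal H$ against the hyperbolic measure. If $\Phi$ is invariant only under a smaller congruence group, we integrate over the corresponding cover and divide by its degree. This integral is invariant under $\mathrm{GL}_2^+(\Q)$. In weight $\kappa$ we put
\[
\langle\phi,\phi'\rangle=\int\bar\phi\,\phi'v^\kappa,\qquad\delta=\frac1{2\pi i}\,v^{-\kappa}\frac\partial{\partial\tau}\,v^\kappa .
\]
We write $\phi^*$ for the form with conjugate coefficients, and set $F=F_k=\delta^{k-1}f$.

Let $N'$ be a multiple of $N$ with the same prime factors. The Eisenstein series of \cite{CR} is
\begin{equation}\label{eis}
E_{1,N'}=\frac{N'}{4\pi\sqrt D}\sum_{\substack{m,n\in\Z\\(n,N')=1}}\frac{\chi(n)\,v^s}{(mN'\tau+n)\,|mN'\tau+n|^{2s}}\bigg|_{s=0}
=\frac{N'}D\sum_{e\mid N'}\frac{\mu(e)\chi(e)}e\,E_1\Bigl(\frac{N'\tau}{De}\Bigr).
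\end{equation}
For $\phi\in S_{2k+1}(N',\chi)$ and $\phi'\in S_2(N')$, unfolding gives
\begin{equation}\label{rankin}
\langle\phi^*,\delta^{k-1}\phi'\cdot E_{1,N'}\rangle=G_k(s)\sum_{n\ge1}\frac{a_n(\phi)a_n(\phi')}{n^{k+1+s}}\bigg|_{s=0}.
\end{equation}
The function $G_k$ does not depend on $\phi$, $\phi'$ or $N'$, since the factor $N'$ in \eqref{eis} compensates for the degree of the cover. We shall not need its value.

Apply \eqref{rankin} to $(\tg_k,\tf)$ and to $(g_k,f)$. The two Dirichlet series differ only at the primes $\ell\mid N$, and at each of them $f$ or $g_k$ has an Euler factor of degree at most one. Therefore
\begin{equation}\label{A}
\langle\tg_k^*,\delta^{k-1}\tf\cdot E_{1,N}\rangle=\cA_k\langle g_k,FE_{1,N}\rangle,\qquad
\lim\cA_k=\cA:=\prod_{\ell\mid N}\frac{\prod_{\rho,\rho'}(1-\rho\rho'/\ell)}{1-a_\ell(\tf)a_\ell(\tg)/\ell},
\end{equation}
where $\rho$ and $\rho'$ run over the inverse roots of the Euler factors of $f$ and $g$ at $\ell$. The numbers $\rho\rho'$ and $a_\ell(\tf)a_\ell(\tg)$ have absolute value at most $\sqrt\ell$, so $\cA\in\Q_\psi(f_N)^\times$.

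\subsection{CM values and the Petersson norm}
If $\phi$ has weight $\kappa$ and $\fa=\omega(\Z z+\Z)$ with $z\in\mathcal H$, put $\phi(\fa)=\omega^{-\kappa}\phi(z)$. When $\phi$ has level $M$ we require that $\fN\fa=\omega(\Z Mz+\Z)$. Let $E_2=\frac1{8\pi v}-\frac1{24}+\sum\sigma_1(n)q^n$, and define
\[
\cP_k=\sum_{\fa\in\Pic(\cO)}\xi(\fa)\,\delta^{k-1}f(\fa),\qquad
\cQ_k=\sum_{\fa\in\Pic(\cO')}\xi^2(\fa)\,\delta^{2k-1}E_2(\fa).
\]

\begin{proposition}\label{norm}
With $C'=Dc'^2$ we have $\langle\tg_k,\tg_k\rangle=\bigl(\frac{C'}4\bigr)^k\frac{Nh_K}{Dc'}\,\cB_k\cQ_k$, where
\[
\lim\cB_k=\cB:=\prod_{\ell\mid N}\frac{1-\chi(\ell)/\ell}{1-|a_\ell(\tg)|^2/\ell}\prod_{\fl\mid N,\ \fl\nmid c'}\Bigl(1-\frac{\psi^{-2}(\fl)}{\Nm\fl}\Bigr)\in\Q_\psi^\times .
\]
\end{proposition}

\begin{proof}
Let $\eta$ be the primitive character attached to $\xi^2\Nm^{-2k}$, and define $\cB_k$ like $\cB$ with $\eta$ in place of $\psi^{-2}$. Rankin's formula and a comparison of Euler factors give
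\begin{align*}
\langle\tg_k,\tg_k\rangle&=\frac{(2k)!}{(4\pi)^{2k+1}}\cdot\frac{\pi N}3\prod_{\ell\mid N}\Bigl(1+\frac1\ell\Bigr)\cdot\Res_{s=1}\sum_n\frac{|a_n(\tg_k)|^2}{n^{2k+s}},\\
\sum_n\frac{|a_n(\tg_k)|^2}{n^{2k+s}}&=\frac{\zeta^N(s)L^N(\chi,s)L^N(\eta,s)}{\zeta^N(2s)}\prod_{\ell\mid N}\bigl(1-|a_\ell(\tg)|^2\ell^{-s}\bigr)^{-1},
\end{align*}
where the superscript removes the factors at $N$. Since $L(\chi,1)=\pi h_K/\sqrt D$,
\[
\langle\tg_k,\tg_k\rangle=\frac{(2k)!}{(4\pi)^{2k+1}}\,\frac{2Nh_K}{\sqrt D}\,\cB_k\,L(\eta,1).
\]
With Hecke's summation, $E_2(\fa)=-\frac1{8\pi^2}\sum'_{\nu\in\fa}\nu^{-2}$. On lattices of area $A$ one has $\delta^r\nu^{-2}=(r+1)!\,(-\bar\nu/4\pi A)^r\nu^{-r-2}$, and here $A=\sqrt{C'}\,\Nm\fa/2$. The analogue of \eqref{theta} for $\xi^2$ and $\cO'$ shows that $L(\eta,1)=\frac12\sum_\fa\xi^2(\fa)\Nm\fa^{1-2k}\sum'_\nu\bar\nu^{2k-1}\nu^{-2k-1}$. Hence
\[
\cQ_k=\frac{(2k)!}{(2\pi)^{2k+1}}\,C'^{\,1/2-k}L(\eta,1),
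\]
and the proposition follows.
\end{proof}

\section{A theta kernel and its values at CM points}

\subsection{The kernel}\label{kernel}
In this subsection $k$ is any positive integer. For $z=x+iy$ and $z'=x'+iy'$ in $\mathcal H$ and $m=\left(\begin{smallmatrix}m_1&m_2\\m_3&m_4\end{smallmatrix}\right)\in M_2(\Z)$, put
\[
\nu=m_1z+m_2,\qquad j=m_3z+m_4,\qquad X=\nu+jz',\qquad Y=\nu+j\bar z',
\]
so that $|X|^2-|Y|^2=4yy'\det m$. Define
\[
\Theta_k(\tau;z,z')=\sum_{M_1\mid m_3,\ (m_3,C)=1}T_k(m),\qquad
T_k(m)=v^{2k+1}\Bigl(\frac{\bar X}{2iyy'}\Bigr)^{2k}\ee\Bigl(\frac{|Y|^2\tau-|X|^2\bar\tau}{4yy'}\Bigr).
\]

\begin{proposition}\label{lift}
As a function of $\tau$, $\Theta_k$ has weight $-2k$ on $\Gamma_0(N)$, and
\[
\int F\,\Theta_k=\frac{2\mu(M_0)N}M\sum_{e\mid C,\ (e,M)=1}\mu(e)\,e^{2k-1}F(ez)F(ez').
\]
\end{proposition}

\begin{proof}
\emph{Poisson summation.} Fix $j$ and sum over $\nu\in\Z z+\Z$. This lattice is self-dual for $[s,t]=\im(s\bar t)/y$, and $\det m=[\nu,j]$. In the variable $s=\nu+jx'$,
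\[
T_k(m)=v^{2k+1}\Bigl(\frac{\bar s-i\bar jy'}{2iyy'}\Bigr)^{2k}e^{-\pi v(|s|^2+|jy'|^2)/yy'}\,\ee(-[s,j]\re\tau).
\]
For any polynomial $P$ we have the Gaussian integral
\[
\frac1y\int_\C P(\bar s)\,e^{-\pi v|s|^2/yy'}\,\ee([s,t])\,ds=\frac{y'}v\,P\Bigl(\frac{y'\bar t}v\Bigr)e^{-\pi y'|t|^2/vy}.
\]
Call the dual variable $\nu$ again and take $t=\nu-j\re\tau$. As $|t|^2+v^2|j|^2=|\nu-j\tau|^2+2vy\det m$, we find that $\Theta_k$ is the sum, over the same matrices, of
\[
K_k(m,\tau)=y'\Bigl(\frac{\bar\nu-\bar j\tau}{2iy}\Bigr)^{2k}e^{-\pi y'|\nu-j\tau|^2/vy}\,\ee(z'\det m).
\]
For $\gamma\in\mathrm{SL}_2(\Z)$ we have $K_k(\gamma m,\gamma\tau)=(\gamma_3\tau+\gamma_4)^{-2k}K_k(m,\tau)$, which proves modularity. The sum $\sum_m|K_k|$ and the analogous sums of derivatives grow moderately at the cusps. This justifies the operations below.

\emph{Reduction to level $M$.} Let $k=1$. The summation condition is a product of local indicator functions of $m$. We may average it over $\Gamma_0(M)$, acting on the left, without changing $\int f\Theta_1$. For $\ell\mid C$, $\ell\nmid M$, this replaces $1_{\ell\nmid m_3}$ by $\frac\ell{\ell+1}(1-1_{\ell\mid m_1,\,\ell\mid m_3})$.

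Since $f$ is new, we may also discard any summand that is invariant under $\Gamma_0(M/\ell)$ for some $\ell\mid M$. For $\ell\mid M_0$ this replaces $1_{\ell\nmid m_3}$ by $-1_{\ell\mid m_3}$. For $\ell^r\,\|\,M$ it removes $1_{\ell\mid m_1,\,\ell^r\mid m_3}$. The index of $\Gamma_0(N)$ in $\Gamma_0(M)$ is $\frac NM\prod_{\ell\mid C,\,\ell\nmid M}\frac{\ell+1}\ell$, so
\begin{equation}\label{levelM}
\int f\,\Theta_1=\frac{\mu(M_0)N}M\sum_{e\mid C,\ (e,M)=1}\mu(e)\int_{\Gamma_0(M)\backslash\mathcal H}f(\tau)\sum_{m\in\Sigma\cdot\mathrm{diag}(e,1)}K_1(m,\tau),
\end{equation}
where $\Sigma=\{m:M\mid m_3,\ (m_1,M)=1\}$.

\emph{Unfolding.} Consider the $\Gamma_0(M)$-orbit of a matrix $m$ of determinant $n$. If $n=0$, an element of $\mathrm{SL}_2(\Z)$ moves $j$ to $0$. Then $K_1$ does not depend on $\re\tau$, and the orbit contributes nothing because $f$ is cuspidal. If $n\ne0$, the orbit contributes $2\int_{\mathcal H}fK_1$.

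Suppose that $n>0$, and put $\zeta=mz$ and $\rho=|\tau-\zeta|^2/(4v\im\zeta)$. Then
\[
fK_1=y'\,\ee(nz')\,e^{-4\pi ny'\rho}\cdot f(\tau)\Bigl(\frac{\bar j(\bar\zeta-\tau)}{2iy}\Bigr)^2 .
\]
The level sets of $\rho$ are hyperbolic circles about $\zeta$, enclosing area $4\pi\rho$. The factor after the dot is holomorphic, so its mean on each circle is its value $n^2j^{-2}f(\zeta)$ at the centre. Thus
\[
\int_{\mathcal H}fK_1=nj^{-2}f(mz)\,\ee(nz')=(f|m)(z)\,\ee(nz').
\]
If $n<0$, the same argument applies with centre $\bar\zeta$, where the holomorphic factor vanishes, and the integral is $0$.

The matrices of determinant $n>0$ in $\Sigma$ define the $n$-th Hecke operator. So the integral on the right of \eqref{levelM} is $2\sum_na_n(f)\,ef(ez)\,\ee(enz')=2ef(ez)f(ez')$. This settles the case $k=1$.

\emph{Raising the weight.} Write $T_k=v^{2k+1}Z^{2k}e^{-4\pi vS}\ee(-\bar\tau\det m)$ with $Z=\bar X/2iyy'$ and $S=|Y|^2/4yy'$. Give $Z$ weight one and $S$ weight zero in each of $z$ and $z'$. Differentiation gives
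\[
\delta_zZ=\delta_{z'}Z=0,\qquad\delta_z\delta_{z'}S=-\frac{Z^2}{16\pi^2},\qquad\delta_zS\cdot\delta_{z'}S=-\frac{Z^2S}{16\pi^2},
\]
and therefore
\[
\delta_z\delta_{z'}T_k=\frac{1-4\pi vS}{4\pi v}\,T_{k+1}=-\delta_\tau T_{k+1}.
\]
By Stokes' theorem, $\int F_{k+1}\Theta_{k+1}=-\int F_k\,\delta_\tau\Theta_{k+1}=\delta_z\delta_{z'}\int F_k\Theta_k$. The result follows by induction.
\end{proof}

\subsection{Counting pairs of ideals}
Let $\vartheta=\sqrt{-C}$ and write $\cO=\Z+\Z\varpi$ with $\varpi-\bar\varpi=\vartheta$. A congruence modulo $\vartheta$ in $K^\times$ means that both sides lie in $\cO_\ell^\times$ and are congruent modulo $\vartheta\cO_\ell$, for all $\ell\mid C$. Here $\cO_\ell=\cO\otimes\Z_\ell$.

\begin{lemma}\label{count}
Let $\fc_1,\fc_2$ be ideals prime to $C$. Consider the solutions of
\[
\fc_1=a\,\fa\fb^{-1},\qquad\fc_2=b\,\bar\fa\fb^{-1},\qquad a\equiv b\bmod\vartheta,
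\]
with $a,b\in K^\times$ and with $\fa,\fb$ among the representatives of $\Pic(\cO)$. There are two solutions if $\Nm\fc_1\equiv\Nm\fc_2\bmod C$, and none otherwise.
\end{lemma}

\begin{proof}
Let $G$ be the group of fractional ideals prime to $C$, modulo the $\rho\cO$ with $\rho\equiv1\bmod\vartheta$. Since $\cO^\times=\{\pm1\}$ and $|(\cO/\vartheta)^\times|=\varphi(C)$, its order is $|\Pic(\cO)|\,\varphi(C)/2$. The norm induces a map $G\to(\Z/C\Z)^\times$, whose image contains $\ker\chi$ by Dirichlet's theorem. So the kernel $G^1$ of this map has order at most $|\Pic(\cO)|$.

Conjugation is trivial on $\cO/\vartheta$, so $\fa\mapsto\bar\fa/\fa$ defines a homomorphism $\Pic(\cO)\to G^1$. We claim that it is injective. Suppose that $\bar\fa/\fa=\rho\cO$ with $\rho\equiv1$. By Hilbert's Theorem 90, $\rho=\bar\nu/\nu$ with $\nu=r+s\varpi$ and $r,s$ coprime integers. For $\ell\mid C$, both $s/\nu=(1-\rho)/\vartheta$ and $r/\nu=1-\varpi s/\nu$ lie in $\cO_\ell$, so $\nu\in\cO_\ell^\times$. Then $\nu^{-1}\fa$ is prime to $C$ and equal to its conjugate, so it is generated by a rational number. This proves the claim, and hence $\Pic(\cO)\simeq G^1$.

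Thus $\fc_2/\fc_1=(b/a)\,\bar\fa/\fa$ is solvable exactly when the norms are congruent, and it then determines $\fa$ and $b/a$. The equation for $\fc_1$ determines $\fb$, and $a$ up to sign.
\end{proof}

\subsection{The square of the CM sum}

\begin{proposition}\label{square}
We have
\[
\cP_k^2=\varepsilon_f\,\xi(\bar\fN_1)\Bigl(\frac4N\Bigr)^k\frac{cD}N\prod_{\ell\mid M_0}\bigl(\psi(\fl)-a_\ell(f)\bigr)\cdot\langle g_k,FE_{1,N}\rangle .
\]
\end{proposition}

\begin{proof}
For $\ell\mid C$ let $\fl$ be the unique maximal ideal of $\cO$ above $\ell$. It has index $\ell$, and it equals $\ell\cO_{c/\ell}$ when $\ell\mid c$. For squarefree $e\mid C$ put $\fe=\prod_{\ell\mid e}\fl$. Let $R$ be the product of the primes that divide $D$ but not $cM$.

For each representative $\fa$ choose a basis such that
\[
\fa=\omega(\Z z+\Z),\qquad\fN\fa=\omega(\Z Mz+\Z),\qquad\fe\fa=\omega(\Z ez+\Z)\ \text{ for all such }e,
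\]
and let $(\omega',z')$ be the corresponding data for $\fb$. We compute $\int F\,\Xi$ in two ways, where
\[
\Xi(\tau)=\sum_{\fa,\fb\in\Pic(\cO)}\xi(\fa\fb)\,(\omega\omega')^{-2k}\,\Theta_k(\tau;z,z').
\]

\emph{First computation.} Consider $\sum_\fa\xi(\fa)F(\fe\fa)$ for $e$ prime to $M$. If $e\mid R$, it equals $\xi(\fe)^{-1}\cP_k=\pm e^{-k}\cP_k$. If some $\ell$ divides $(e,c)$, it vanishes: $\psi(\fa)\xi(\fa)F(\fe\fa)$ factors through $\Pic(\cO_{c/\ell})$, and $\psi$ does not. So Proposition \ref{lift} gives
\begin{equation}\label{first}
\int F\,\Xi=\frac{2\mu(M_0)N}M\cdot\frac{\varphi(R)}R\cdot\cP_k^2 .
\end{equation}

\emph{Second computation.} Identify $m$ with the $\Z$-linear map $L:\fa\to\fb$ given by
\[
L(\omega z)=\omega'(m_4z'+m_2),\qquad L(\omega)=-\omega'(m_3z'+m_1).
\]
The conditions on $m_3$ say that $L(\fN_1\fa)\subset\fN_1\fb$, and that $L(\fl\fa)\not\subset\fl\fb$ for all $\ell\mid C$. Write $L(t)=(at-b\bar t)/\vartheta$ with $a,b\in K$. Then
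\[
L(1)=(a-b)/\vartheta,\qquad L(\varpi)=a+\bar\varpi L(1).
\]
So $L$ preserves $\cO_\ell$ if and only if $a\in\cO_\ell$ and $a-b\in\vartheta\cO_\ell$. For $\ell\nmid C$ this just means $a,b\in\cO_\ell$. For $\ell\mid C$ we may take $\varpi\in\fl$, and we see that such an $L$ preserves $\fl\cO_\ell$ if and only if $a$ is not a unit.

Using local generators of the ideals, it follows that the matrices in $\Theta_k$ correspond to the pairs $a\equiv b\bmod\vartheta$ for which
\[
a\,\fa\fb^{-1}=\fc_1,\qquad b\,\bar\fa\fb^{-1}=\fN_1\bar\fc,\qquad\fc_1,\fc\text{ integral and prime to }C.
\]
From $\omega'X=L(\omega z)-zL(\omega)$, $\ \omega'\bar Y=L(\omega z)-\bar zL(\omega)$ and $|\omega|^2(z-\bar z)=\vartheta\Nm\fa$ we obtain
\[
\frac{|Y|^2}{4yy'}=\frac{\Nm\fc_1}C,\qquad\frac{|X|^2}{4yy'}=\frac{M_1\Nm\fc}C,\qquad\frac{\bar X}{2iyy'\omega\omega'}=\frac{2\bar b}{iC\,\Nm\fb}.
\]
Moreover $\xi(\fa\fb)(\bar b/\Nm\fb)^{2k}=\xi(\bar\fN_1\fc)$, and $k$ is even. By Lemma \ref{count},
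\[
\Xi=2\Bigl(\frac4{C^2}\Bigr)^k\xi(\bar\fN_1)\,v^{2k+1}\sum_{\Nm\fc_1\equiv M_1\Nm\fc\ (C)}\xi(\fc)\,\ee\Bigl(\frac{\Nm\fc_1\,\tau-M_1\Nm\fc\,\bar\tau}C\Bigr).
\]
Put $g^\circ=\sum_{(\fc,C)=1}\xi(\fc)q^{\Nm\fc}=\sum_{e\mid M_0R}\mu(e)\xi(\fe)g_k(e\tau)$. The sum in the last display is the average of $\overline{g^\circ(M_1\tau/C)}\,E_1(\tau/C)$ over integer translations of $\tau$. These fix $F$, so
\begin{equation}\label{second}
\int F\,\Xi=2\Bigl(\frac4{C^2}\Bigr)^k\xi(\bar\fN_1)\,J,\qquad J=\bigl\langle g^\circ(M_1\tau/C),\,F(\tau)E_1(\tau/C)\bigr\rangle .
\end{equation}

\emph{Evaluation of $J$.} Put $N'=NM_0R$. Substituting $-1/(MR\tau)$ for $\tau$ and using \eqref{fricke}, we get
\[
J=\varepsilon_f\,c\,C^{k+1}M^{-k}\sum_{en=M_0R}\mu(e)\xi(\fe)\,n^{2k+1}\bigl\langle g_k(n\tau),\,F(R\tau)E_1(N'\tau/D)\bigr\rangle .
\]
Here we may replace $E_1(N'\tau/D)$ by $\frac D{N'}E_{1,N'}$. Indeed, each of the other terms in \eqref{eis} has level $N'/\ell$ for a prime $\ell\nmid D$ dividing $cM_1$. One of $g_k(n\tau)$ and $F(R\tau)$ has level prime to $\ell$. The other is new at $\ell$, so its trace to level $N'/\ell$ vanishes.

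Now apply \eqref{rankin}, noting that $F(R\tau)=R^{1-k}\delta^{k-1}(f(R\tau))$. Passing from $(g_k,f)$ to $(g_k(n\tau),f(R\tau))$ multiplies the value of the Dirichlet series by the following local factors:
\[
\begin{array}{c|cc}
&\ell\mid n&\ell\mid e\\\hline
\ell\mid R&\ell^{-k-1}&\xi(\fl)\,\ell^{-k-1}\\
\ell\mid M_0&a_\ell(f)\,\ell^{-k-1}&1
\end{array}
\]
The sum over $e$ is therefore a product. A prime $\ell\mid R$ contributes $\ell-1$, once $R^{1-k}$ is included, and a prime $\ell\mid M_0$ contributes $\ell^k(a_\ell(f)-\psi(\fl))$. Hence
\[
J=\varepsilon_f\,\frac{cD}M\Bigl(\frac C{M_1}\Bigr)^k\,\frac{\varphi(R)}R\prod_{\ell\mid M_0}\bigl(a_\ell(f)-\psi(\fl)\bigr)\cdot\langle g_k,FE_{1,N}\rangle .
\]
Comparing \eqref{first} with \eqref{second} completes the proof.
\end{proof}

Let $n_0$ be the number of primes dividing $M_0$. By Assumption \ref{heegner}, the product over $\ell\mid M_0$ in Proposition \ref{square} is $2^{n_0}\psi(\fN_0)$. Together with \eqref{A} and Proposition \ref{norm}, this gives the identity announced in the introduction:
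\begin{equation}\label{identity}
\frac{\langle\tg_k^*,\,\delta^{k-1}\tf\cdot E_{1,N}\rangle}{\langle\tg_k,\tg_k\rangle}
=\frac{\varepsilon_f\,c'\,(N/C')^k}{2^{n_0}h_K\,c\,\psi(\fN_0)\,\xi(\bar\fN_1)}\cdot\frac{\cA_k}{\cB_k}\cdot\frac{\cP_k^2}{\cQ_k}.
\end{equation}

\section{Proof of the main theorem}

It remains to take the limit of each side of \eqref{identity}.

\subsection{\textit{p}-adic modular forms}\label{tools}
We work in Katz's space of $p$-adic modular functions of tame level $N$, normed by the supremum of the $q$-expansion coefficients. The Hecke operators, $\eord$, and evaluation at a trivialised ordinary elliptic curve are continuous on it. Setting $1/v=0$ in the Fourier expansion of a nearly holomorphic form $\phi$ gives an element $\phi^\flat$ of this space, and $(\delta\phi)^\flat=d\phi^\flat$. Our choice of $k$ gives
\begin{equation}\label{serre}
\lim d^{k-1}\phi^\flat=\lim d^{2k-1}\phi^\flat=d^{-1}(\phi^\flat)^{[p]}.
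\end{equation}
We use three standard results.
\begin{enumerate}
\item[(S)] (Shimura \cite{Sh}.) A nearly holomorphic cusp form of weight $\kappa$ and of degree less than $\kappa/2$ in $1/v$ can be written as $\phi_0+\delta\phi_1$, with $\phi_0$ a holomorphic and $\phi_1$ a nearly holomorphic cusp form of the same level and character. The term $\delta\phi_1$ is orthogonal to holomorphic cusp forms.
\item[(H)] (Hida \cite[Ch.~3]{Hi1}.) Fix the tame level and character, and let the weight vary in a class modulo $p-1$. The space of ordinary $p$-adic cusp forms has constant finite dimension, and the characteristic polynomial of a Hecke operator on it is $p$-adically continuous in the weight.
\item[(K)] (Katz \cite[Ch.~II]{Ka2}.) A trivialisation of the formal group of $\C/\cO_K$ induces one of $\C/\fa$ for every lattice $\fa\subset K$ with $\fa\otimes\Z_p=\cO_K\otimes\Z_p$. There is a constant $\Omega\ne0$ such that $\phi^\flat(\fa)=\Omega^\kappa\phi(\fa)$ for all such $\fa$ and all nearly holomorphic $\phi$ of weight $\kappa$ and level prime to $p$.
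\end{enumerate}

\subsection{The iterated integral}
By definition, $\tgam$ is the specialisation in weight one of the functional $\langle\tg_k^*,\cdot\,\rangle/\langle\tg_k^*,\tg_k^*\rangle$. That is,
\begin{equation}\label{gamma}
\tgam\bigl(g_\alpha(n\tau)\bigr)=\lim\frac{\langle\tg_k^*,g_k(n\tau)\rangle}{\langle\tg_k,\tg_k\rangle}\qquad(n\mid M_1).
\end{equation}
The ratios $\langle g_k(n\tau),g_k(n'\tau)\rangle/\langle g_k,g_k\rangle$ are fixed polynomials in the $a_\ell(g_k)$ and $\ell^{\pm k}$ for $\ell\mid M_1$, so they converge. The ratio $\langle\tg_k,\tg_k\rangle/\langle g_k,g_k\rangle$ is a product of Euler factors as in Proposition \ref{norm}, with non-zero limit. Hence the limit \eqref{gamma} exists. It is also unchanged if the coefficients of $\tg_k$ in the basis $g_k(n\tau)$ are replaced by their limits, which is the deformation of $\tg$ used in \cite{CR}.

\begin{lemma}\label{limit}
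The left side of \eqref{identity} tends to $\int_{\tgam}\tf\cdot E_{1,N}$.
\end{lemma}

\begin{proof}
Let $\mathcal S_k$ be the space of ordinary cusp forms of weight $2k+1$, tame level $N$ and character $\chi$, allowing $k=0$. Choose a linear combination $T$ of $U_p$ and the $T_\ell$, $\ell\nmid Np$, that separates the systems of eigenvalues in $\mathcal S_0$. Let $s$ be the number of divisors of $M_1$.

The $s$ forms $\eord g_k(n\tau)$, $n\mid M_1$, are independent eigenvectors of $T$ with a common eigenvalue $t_k$. They tend to the $g_\alpha(n\tau)$, and $t_k$ tends to the eigenvalue $t_0$ of $g_\alpha$. Write the characteristic polynomial of $T$ on $\mathcal S_k$ as $(X-t_k)^sW_k(X)$. Then $\lim W_k=W_0$ by (H), and $W_0(t_0)\ne0$ by Assumption \ref{classical}. So for large $k$ the operator $e_k=W_k(T)\eord/W_k(t_k)$ is the Hecke projector onto the span of the $\eord g_k(n\tau)$, and $\lim e_k=e_{g_\alpha}\eord$.

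Let $\phi_k=\delta^{k-1}\tf\cdot E_{1,N}$, and let $\sum_nb_{k,n}\,g_k(n\tau)$ be its orthogonal projection to the span of the $g_k(n\tau)$. By (S), the difference is the sum of a form $\delta\phi_1$ and of holomorphic eigenforms with other systems of eigenvalues. The projector $e_k$ kills the latter, and it kills $d\phi_1^\flat$ because $U_pd=p\,dU_p$. Thus $e_k\phi_k^\flat=\sum_nb_{k,n}\,\eord g_k(n\tau)$. By \eqref{serre} and the independence of the $g_\alpha(n\tau)$, the limits $b_n=\lim b_{k,n}$ exist and
\[
e_{g_\alpha}\eord\bigl(d^{-1}\tf^{[p]}\cdot E_{1,N}\bigr)=\sum_nb_n\,g_\alpha(n\tau).
\]
Now apply \eqref{gamma}.
\end{proof}

\subsection{The Heegner point and the elliptic unit}

\begin{lemma}\label{logs}
We have
\[
\lim\Omega^{2k}\cP_k=\frac{p-a_p(f)\beta+\beta^2}p\,\log_{E,p}(P_\psi),\qquad\lim\Omega^{4k}\cQ_k=\frac{\log_p(u_{\psi^2})}{2p\lambda_0}.
\]
\end{lemma}

\begin{proof}
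By (K) and \eqref{serre}, the limits are $\sum_\fa\psi^{-1}(\fa)\Phi_1(\fa)$ and $\sum_\fa\psi^{-2}(\fa)\Phi_2(\fa)$, where
\[
\Phi_1=\sum_{p\nmid n}\frac{a_n(f)}n\,q^n,\qquad\Phi_2=\sum_{p\nmid n}\frac{\sigma_1(n)}n\,q^n
\]
have weight zero. Let $V$ be the map on the ordinary locus over $\Z_p$ that divides by the canonical subgroup. It lifts Frobenius, acts on expansions by $q\mapsto q^p$, and sends $\C/\fa$ to $\C/\wp^{-1}\fa\simeq\C/\bar\wp\fa$. Composing a function with $V$ therefore multiplies its sum against $\psi^{-1}$ by $\beta$, and its sum against $\psi^{-2}$ by $\beta^2$.

The map $p\,\pi_E-a_p(f)\,\pi_E\circ V+\pi_E\circ V^2$ from the ordinary locus to $E$ vanishes modulo $p$, by the characteristic equation of Frobenius. So it takes values in the formal group, and its logarithm is a $p$-adic modular function. The $q$-expansion of this function is
\[
(p-a_p(f)V+V^2)\sum_{n\geq1}\frac{a_n(f)}nq^n=p\,\Phi_1 .
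\]
Summing against $\psi^{-1}$ gives the first formula.

Similarly, $w=\Delta(q)/\Delta(q^p)$ is a unit on the ordinary locus away from the cusps, and $w^p/(w\circ V)\equiv1\bmod p$. By the product formula for $\Delta$,
\[
\log_p\frac{w^p}{w\circ V}=-24\,(p-V)(1-V)\sum_{n\geq1}\frac{\sigma_1(n)}nq^n=-24p\,\Phi_2 .
\]
So the second limit is $-\frac{p-\beta^2}{24p}\sum_\fa\psi^{-2}(\fa)\log_pw(\fa)$. Now $w(\fa)=\Delta(\fa)/\Delta(\bar\wp\fa)$ and $\log_p\bar u_\wp=-\log_pu_\wp$, whence
\[
\log_pw(\fa)=\log_pu(\bar\wp\fa)-\log_pu(\fa)-\frac{12}{h_K}\log_pu_\wp .
\]
The sum against $\psi^{-2}$ is $-12\log_pu_\wp$ if $\psi^2=1$, and $(\beta^2-1)\log_pu_{\psi^2}$ otherwise. In both cases we obtain the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the limit in \eqref{identity}, using Lemmas \ref{limit} and \ref{logs}. The period $\Omega$ cancels in $\cP_k^2/\cQ_k$, while $(N/C')^k$ tends to $1$ and $\xi(\bar\fN_1)$ tends to $\psi(\fN_1)$. We obtain the formula in (i) with
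\begin{equation}\label{closed}
\lambda(\tf,\tg)=\frac{(p-a_p(f)\beta+\beta^2)^2}p\cdot\frac{\lambda_0}{2^{n_0-1}h_K}\cdot\frac{\varepsilon_f}{\psi(\fN)}\cdot\frac{c'\cA}{c\,\cB}.
\end{equation}
The roots of $T^2-a_p(f)T+p$ have absolute value $\sqrt p$, so the first factor is non-zero. Hence every factor lies in $\Q_\psi(f_N)^\times$, which proves (i).

Suppose now that $D=M$ and $c=1$. Then $\tf=f$, $\tg=g$ and $c'=1$. For each $\ell\mid N$ we have $\chi(\ell)=0$ and $a_\ell(g)=\psi(\fl)=\pm1$, so $\cA=\cB=1$. Also $\varepsilon_f=\prod_{\ell\mid M}(-a_\ell(f))=\psi(\fN)$, and $2^{n_0-1}=g_K$. Thus \eqref{closed} reduces to (ii).
\end{proof}

\end{document}
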